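\documentclass[12pt,reqno]{amsart}

\usepackage{a4wide,amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\hh}{\mathfrak h}
\newcommand{\col}{\mathcal C}
\newcommand{\ind}{\mathbf 1}
\newcommand{\iprod}[2]{\langle #1,#2\rangle}

\begin{document}

\title[Hearing the shape of a branched wave guide]
{Hearing the shape of a branched quantum wave guide}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study planar open sets $M_\eps$ shrinking to a graph and ask
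  whether their Dirichlet spectra determine them. Suppose that two such
  families have the same edge lengths, and that one of them has a
  pendant edge with a flat end whose length avoids an explicit finite
  set. We show that if they are isospectral for infinitely many $\eps$,
  then they are congruent. Thus the spectra determine the graph, its
  embedding and the shape of every vertex neighbourhood, although the
  limit operator may see only the edge lengths. The vertex
  neighbourhoods are arbitrary Lipschitz domains. The condition on the
  length cannot be omitted. For a graph with one edge we show that a
  \emph{single} eigenvalue, known along a sequence $\eps_n\to0$,
  determines the vertex neighbourhood, up to exceptions which we
  classify.
\end{abstract}

\maketitle

\section{Introduction}

A network of thin wave guides is usually modelled by a differential
operator on a metric graph, an idea going back to Ruedenberg and
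Scherr~\cite{RS53}. For Dirichlet boundary conditions, Post~\cite{Pos05}
showed that small vertex neighbourhoods lead to a graph operator without
any coupling between the edges. Molchanov and Vainberg~\cite{MV07} and
Grieser~\cite{Gri08} then described the limit for general vertex
neighbourhoods in terms of the scattering matrix of the first
transversal mode; for a single edge see also~\cite{GJ09}. Grieser's
expansions give the eigenvalues up to exponentially small errors.

These results say how the geometry determines the spectrum. One would
also like to know how much of the geometry the spectrum retains. For
metric graphs, Gutkin and Smilansky~\cite{GS01} showed that a simple,
properly connected graph with rationally independent edge lengths is
determined by its spectrum (see also~\cite{KN05}). Here there are
finitely many unknowns. For a thin network the unknowns include the
shapes of the junctions, and we face a form of Kac's
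question~\cite{Kac66}. The answer to that question is negative in
general~\cite{GWW92,BCDS94}, and positive results such
as~\cite{Zel09,HZ22} concern analytic domains with symmetries.
Uniqueness for general shapes is known from much richer data, for
example from the Robin spectra for an infinite-dimensional family of
impedances~\cite{KLW05}, or from the scattering matrix of all modes in a
cylindrical end~\cite{IKL10}.

We show that, for a large class of networks, it is enough to vary the
one parameter already present in the model, the thickness.

\subsubsection*{Main results}
Let $M_0\subset\R^2$ be a finite connected graph with straight edges $e$
of lengths $\ell_e$. A \emph{branched wave guide} $(M_\eps)$,
$0<\eps\le\eps_0$, consists of rectangles of width $\pi\eps$ along the
edges and of vertex neighbourhoods $v+\eps V_v$, where the $V_v$ are
fixed bounded connected Lipschitz domains (see
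Section~\ref{sec:prelim}). Let $\lambda_k(\eps)$ be the Dirichlet
eigenvalues of $M_\eps$, repeated according to multiplicity.

We call an edge $e_0$ \emph{loose} if one of its end points $v$ has
degree one and $V_v$ is a rectangle continuing the edge, so that the
guide simply stops at a flat wall. Its length $\ell$ is
\emph{non-resonant} if
\begin{equation}
  \label{eq:nonres}
  \ell,\ 2\ell\ \notin\
  \Bigl\{\, \sum_{e\ne e_0} n_e\ell_e \Bigm| n_e\in\Z,\ |n_e|\le2\,\Bigr\}.
\end{equation}
This excludes finitely many values of $\ell$ and puts no restriction on
the other lengths.

\begin{theorem}
  \label{thm:main}
  Let $(M_\eps)$ be a branched wave guide having a loose edge of
  non-resonant length. Let $(M'_\eps)$ be any branched wave guide with
  the same edge lengths, counted with multiplicity. If $M_\eps$ and
  $M'_\eps$ are isospectral for infinitely many $\eps\in(0,\eps_0]$,
  then they are congruent for all $\eps\in(0,\eps_0]$.
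\end{theorem}

We do not assume that the graphs are isomorphic or that $M'_\eps$ has a
loose edge. The graphs may have cycles, and the vertex neighbourhoods
may have corners and holes. No symmetry, analyticity or genericity is
required of them.

Following~\cite{Pos05}, call $V_v$ \emph{small} if its first eigenvalue,
with Neumann conditions where the edges are attached and Dirichlet
conditions elsewhere, exceeds $1$. If all $V_v$ are small, then
by~\cite[Thm.~1.1]{Pos05}
\begin{equation}
  \label{eq:post}
  \lambda_k(\eps)-\eps^{-2}\to\lambda_k(0),\qquad\eps\to0,
\end{equation}
where the $\lambda_k(0)$ are the numbers $(\pi n/\ell_e)^2$, $n\ge1$, in
ascending order. This limit determines the edge lengths and nothing
else.

\begin{corollary}
  \label{cor:small}
  Among branched wave guides with small vertex neighbourhoods, every one
  that has a loose edge of non-resonant length is determined up to
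  congruence by its spectra at infinitely many $\eps$.
\end{corollary}

If there is only one edge, one eigenvalue is enough, apart from the
following ambiguity. Take a set in a horizontal strip and an even number
$d\ge4$. Build one domain from $d$ copies of the set by reflecting the
strip successively upwards, and another by reflecting it successively
downwards. We call two domains obtained in this way \emph{twins}.

\begin{theorem}
  \label{thm:single}
  Let $(M_\eps)$ and $(M'_\eps)$ be wave guides over the same single
  edge, loose in both, with arbitrary vertex neighbourhoods at the other
  end. Suppose that $\eps_n\to0$ and that $M_{\eps_n}$ and $M'_{\eps_n}$
  have a common eigenvalue $\lambda^{(n)}$ such that
  $\lambda^{(n)}-\eps_n^{-2}$ has a finite non-zero limit. Then $M_\eps$
  and $M'_\eps$ are congruent or twins.

  If the vertex neighbourhoods of $M_\eps$ are small, then
  $\lambda_1(\eps_n)=\lambda'_1(\eps_n)$ along some sequence
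  $\eps_n\to0$ if and only if the two guides are congruent or twins.
\end{theorem}

The information comes from the exponentially small terms which the graph
model discards. A flat end reflects each transversal mode into itself,
and these terms therefore reveal principal minors of the scattering
matrix of \emph{all} modes. In Theorem~\ref{thm:single} the terms are
told apart by means of Pell's equation. Principal minors determine a
symmetric matrix only up to conjugation by signs. The main step is to
show that a planar Lipschitz domain can be recovered in spite of these
infinitely many unknown signs (Theorem~\ref{thm:rigid}).

Several ingredients are known. The secular determinant is the multi-mode
form of the one in~\cite{KS99,Gri08}, and its relation to the spectrum
is a gluing formula in the spirit of~\cite{BFK92}. The fact about
principal minors goes back to~\cite{ES80}. Lemmas~\ref{lem:U}
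and~\ref{lem:visible} adapt ideas of the boundary control
method~\cite{Bel97,KKL01}. We do not treat graphs without pendant edges,
and we make no claim about the spectrum at a single value of $\eps$.

Section~\ref{sec:prelim} introduces the scattering matrix and the
secular determinant. Section~\ref{sec:rigid} removes the signs.
Theorems~\ref{thm:main} and~\ref{thm:single} are proved in
Sections~\ref{sec:network} and~\ref{sec:single}. In
Section~\ref{sec:examples} we show that twins are true exceptions and
that Theorem~\ref{thm:main} fails without~\eqref{eq:nonres}.

\section{Preliminaries}
\label{sec:prelim}

Throughout, $F=(0,\pi)$, $\phi_j(y)=\sqrt{2/\pi}\,\sin jy$ and
$\kappa_j=\kappa_j(\lambda)=\sqrt{j^2-\lambda}$ for $j\ge1$. We write
operators on $L_2(F)$ as matrices in the basis $(\phi_j)$, and $A_I$ is
the principal submatrix of $A$ with index set $I$. Primes refer to the
second wave guide.

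\subsubsection*{Definition of the wave guide}
A \emph{port} of a bounded Lipschitz open set $V\subset\R^2$ is a
boundary segment which in suitable Cartesian coordinates is
$\{0\}\times F$, such that $V$ contains a \emph{collar}
$(0,\delta)\times F$ whose horizontal sides lie in $\partial V$. A
\emph{cavity} is a connected set $V$ of this kind with one port, placed
in these coordinates. It is \emph{flat} if it equals $(0,c)\times F$ for
some $c$.

Each $V_v$ has one port for each edge at $v$, orthogonal to that edge
and centred on its line. The set $M_\eps$ is obtained by joining
corresponding ports of the sets $v+\eps V_v$ by rectangles. We assume
that for $\eps\le\eps_0$ the closures of the pieces meet only along the
ports. We put $L=1/\eps$ and work with $X_L=\eps^{-1}M_\eps$. It
consists of translates of the $V_v$ and of rectangles $(0,L_e)\times F$,
where $L_e=\ell_eL-a_e>0$ with constants $a_e$. On the two ports of an
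edge we use the same coordinate $y$.

\subsubsection*{Definition of the scattering matrix}
Let $V$ be a set with ports, or a disjoint union of such sets. Let
$\mathcal V$ be the space of $u\in H^1(V)$ vanishing on the boundary
outside the ports. The trace $\Gamma$ on the ports maps $\mathcal V$
onto the space $\hh$ of all $f$ with $\sum_{p,j}j|f_{p,j}|^2<\infty$,
where $p$ labels the ports. For $\lambda<0$ the Dirichlet-to-Neumann map
$\Lambda(\lambda)\colon\hh\to\hh^*$ is given by
\[
  \iprod{\Lambda\Gamma u}{\Gamma v}
  =\int_V(\nabla u\cdot\nabla v-\lambda uv),\qquad v\in\mathcal V,
\]
for solutions $u\in\mathcal V$ of $-\Delta u=\lambda u$. Set
\begin{equation}
  \label{eq:S}
  K=\diag(\kappa_j),\qquad G=(\Lambda+K)^{-1},\qquad
  S=2K^{1/2}GK^{1/2}-1 .
\end{equation}
These operators are analytic in $\lambda$. Since $\Lambda\ge0$, the
matrix $S$ is a real symmetric contraction. If a solution has the form
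$\sum_j\kappa_j^{-1/2}(\alpha_je^{-\kappa_jx}+\beta_je^{\kappa_jx})\phi_j$
in the collars, then $\beta=S\alpha$. Hence a flat cavity of length $c$
has $S=-e^{-2cK}$, and prolonging a cavity by a rectangle of length $c$
replaces $S$ by $e^{-cK}Se^{-cK}$.

Now let $V$ be a cavity and $m\ge1$. Consider the form
\begin{equation}
  \label{eq:form}
  \int_V(\nabla u\cdot\nabla v-\lambda uv)
  +\sum_{j\ne m}\kappa_j(\lambda)(\Gamma u)_j(\Gamma v)_j .
\end{equation}
It defines operators $\mathcal A_m(\lambda)\colon\mathcal V\to\mathcal
V^*$ which are holomorphic on
\[
  \mathcal D_m=\{\operatorname{Re}\lambda<0\}\cup
  \{\operatorname{Im}\lambda>0\}\cup\{|\lambda-m^2|<1/2\}.
\]
They are compact perturbations of the invertible operator
$\mathcal A_m(-1)$. By the analytic Fredholm theorem,
$G^{(m)}=\Gamma\mathcal A_m^{-1}\Gamma^*$ is meromorphic on
$\mathcal D_m$. For $\lambda<0$ we have
$G^{(m)}=(\Lambda+K-\kappa_m\Pi_m)^{-1}$, where $\Pi_m$ projects onto
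$\phi_m$. Writing $g=G^{(m)}$, we therefore have
\begin{equation}
  \label{eq:rank.one}
  G_{jl}=g_{jl}-\frac{\kappa_m\,g_{jm}g_{ml}}{1+\kappa_mg_{mm}},\qquad
  G_{jm}=\frac{g_{jm}}{1+\kappa_mg_{mm}} .
\end{equation}

\begin{lemma}
  \label{lem:classes}
  For a cavity, write $j\sim l$ if $j=l$ or $S_{jl}\not\equiv0$. This is
  an equivalence relation, and the projection onto the modes of any
  class commutes with $\Lambda(\lambda)$.
\end{lemma}
\begin{proof}
  Let $j,l,m$ be distinct and $G_{jl}\equiv0$. By~\eqref{eq:rank.one},
  \[
    g_{jl}+\kappa_m(g_{jl}g_{mm}-g_{jm}g_{ml})\equiv0 .
  \]
  The entries of $g$ are meromorphic at $m^2$, whereas $\kappa_m$ has a
  branch point there. Hence $g_{jl}\equiv0$ and $g_{jm}g_{ml}\equiv0$.
  So $G_{jm}\equiv0$ or $G_{ml}\equiv0$, which proves transitivity. The
  projection commutes with $G$ and $K$, hence with $\Lambda$.
\end{proof}

\subsubsection*{Definition of the secular determinant}
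Let $V$ be the disjoint union of the $V_v$. Let $J$ exchange the two
ports of each edge, and let $Z$ multiply the $j$-th mode on both ports
of $e$ by $z_{e,j}=e^{-\kappa_jL_e}$. Then $Z$ is of trace class,
$\|Z\|<1$, and we define
\[
  D(\lambda,L)=\det(1-SJZ)>0,\qquad\lambda<0 .
\]
By separation of variables, the Dirichlet-to-Neumann map of the
rectangles is
\[
  K+B:=K(1-JZ)(1+JZ)^{-1}.
\]
Since $(1+GB)(1+JZ)=1-(2GK-1)JZ$, we have
\begin{equation}
  \label{eq:det}
  \det(1-SJZ)=\det(1+GB)\prod_{e,j}(1-z_{e,j}^2).
\end{equation}
This identity remains valid if the $z_{e,j}$ are multiplied by arbitrary
numbers in $[-1,1]$.

\begin{lemma}
  \label{lem:trace}
  If $X_L$ and $X'_L$ are isospectral for infinitely many
  $L\ge1/\eps_0$, then there is a sequence $L_n\to\infty$ for which they
  are isospectral and $D(\lambda,L_n)=D'(\lambda,L_n)$ for all
  $\lambda<0$.
\end{lemma}
\begin{proof}
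  Let $R$ be the resolvent at $\lambda$ of the Dirichlet Laplacian on
  $X_L$. We first show that
  \begin{equation}
    \label{eq:trace}
    \tr R^2=a(\lambda)+b(\lambda)L-\partial_\lambda^2\log D(\lambda,L)
  \end{equation}
  with $a,b$ independent of $L$. Let $R_0$ be the resolvent with
  additional Dirichlet conditions on all ports. Let
  $\gamma\colon\hh\to L_2(X_L)$ solve the boundary value problem on all
  pieces, and put $\mathcal Q=\Lambda+K+B$. The space $H^1_0(X_L)$ is
  the sum of $\gamma\hh$ and of the functions vanishing on the ports,
  and this sum is orthogonal for the form of $-\Delta-\lambda$. Hence
  $R-R_0=\gamma\mathcal Q^{-1}\gamma^*$. Moreover,
  $\partial_\lambda\mathcal Q=-\gamma^*\gamma$.

  The function $e^{-\kappa_j|x|}\phi_j(y)$, cut off to a neighbourhood
  of a port, solves the equation on both sides up to an error
  exponentially small in $j$. Thus $\|\gamma\phi_j\|=O(j^{-1/2})$, while
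  $\|\phi_j\|_\hh=j^{1/2}$. So $\gamma$ is a Hilbert--Schmidt operator,
  and $\partial_\lambda\mathcal Q$ and $\partial_\lambda(\Lambda+K)$ are
  of trace class from $\hh$ to $\hh^*$. From
  $\mathcal Q=(\Lambda+K)(1+GB)$ we obtain
  \[
    \tr(R-R_0)=-\tr\bigl(G\,\partial_\lambda(\Lambda+K)\bigr)
    -\partial_\lambda\log\det(1+GB),
  \]
  where the first term does not depend on $L$. The $\lambda$-derivative
  of the left hand side is $\tr R^2-\tr R_0^2$. The $j$-th mode of the
  edge $e$ contributes
  \[
    -\partial_\lambda^2\log\frac{\sinh\kappa_jL_e}{\kappa_j}
    =-\partial_\lambda^2\bigl(\kappa_jL_e-\log\kappa_j
      +\log(1-z_{e,j}^2)\bigr)
  \]
  to $\tr R_0^2$, and each of the three differentiated terms is summable
  in $j$. Together with~\eqref{eq:det} this gives~\eqref{eq:trace}.

  The right hand side of~\eqref{eq:trace} is analytic in $L$, and the
  function $\lambda\mapsto\tr R^2$ determines the spectrum. If the given
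  values of $L$ have a finite accumulation point, the guides are
  therefore isospectral for all $L$. In any case they are isospectral
  along a sequence $L_n\to\infty$. As $L\to\infty$, the function
  $\log D$ tends to $0$ with its $\lambda$-derivatives, so $a=a'$ and
  $b=b'$. Hence $\log(D/D')(\lambda,L_n)$ is affine in $\lambda$. It
  tends to $0$ as $\lambda\to-\infty$, so it vanishes.
\end{proof}

\section{Recovering a cavity from data with unknown signs}
\label{sec:rigid}

In this section $T=\diag(t_j)$ with $t_j\in\{0,1,-1\}$ and $t_1=1$. It
acts on functions of $(x,y)\in(0,\infty)\times F$ in the variable $y$.
All functions are real.

For $d\ge1$ let $g_1$ be the identity of $\R^2$, and let $g_{i+1}$ be
$g_i$ followed by the reflection in the line $y=i\pi/d$. Let
$\theta(x,y)=(x,\pi/d-y)$. In this notation, cavities $\Omega,\Omega'$
are twins if, for an even $d\ge4$ and an open set
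$\Sigma\subset\R\times(0,\pi/d)$,
\begin{equation}
  \label{eq:twins}
  \overline\Omega=\bigcup_{i=1}^d g_i\overline\Sigma,\qquad
  \overline{\Omega'}=\bigcup_{i=1}^d g_i\theta\overline\Sigma .
\end{equation}
Two guides with a single loose edge are twins if they arise from twin
cavities by attaching rectangles of the same length.

\begin{theorem}
  \label{thm:rigid}
  Let $\Omega,\Omega'$ be cavities with
  $\Lambda'(\lambda)T=T\Lambda(\lambda)$ for all $\lambda<0$.
  \begin{enumerate}
  \item[(a)] If $\Omega$ is not flat, then the sequence $(t_j)$ is
    periodic.
  \item[(b)] Either $\Omega'$ equals $\Omega$ or its mirror image in the
    line $y=\pi/2$, or else some $t_j$ vanishes and $\Omega,\Omega'$ are
    twins.
  \end{enumerate}
\end{theorem}

Taking adjoints shows that the hypothesis is symmetric in $\Omega$ and
$\Omega'$. Let $H,H'$ be the Dirichlet Laplacians of the cavities (with
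Dirichlet conditions on the ports as well), let $q,q'$ be their forms,
and let $\col=(0,\delta)\times F$ be a common collar. We use two
classical facts.

First, functions in $\dom H$ are continuous on $\overline\Omega$ and
vanish on $\partial\Omega$~\cite[Thm.~8.30]{GT01}. We extend them by
$0$. Second, by the Holmgren--John theorem~\cite{Joh49,KKL01}, a
solution of the wave equation in $\R\times\Omega$ which vanishes on
$(-r,r)\times\col$ vanishes at all $(t,z)$ with
$|t|+\dist_\Omega(z,\col)<r$. Here $\dist_\Omega$ is the distance along
paths in $\Omega$.

\subsubsection*{The intertwining operator}
Let $\rho=x$ on $\col$ and $\rho=\delta+\dist_\Omega(\cdot,\col)$ on
$\Omega\setminus\col$. This is a bounded function with bounded gradient.

\begin{lemma}
  \label{lem:U}
  There is a contraction $U\colon L_2(\Omega)\to L_2(\Omega')$ with
  $UH\subset H'U$ and $U\rho=\rho'U$, such that $U$ and $U^*$ both act
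  as $T$ on $L_2(\col)$.
\end{lemma}
\begin{proof}
  For $\psi\in\ker(H-\mu)$ let $N_\mu\psi=\partial_x\psi(0,\cdot)$. In
  the collar,
  \begin{equation}
    \label{eq:collar}
    \psi=\sum_j(N_\mu\psi)_j\,
    \frac{\sinh\kappa_j(\mu)x}{\kappa_j(\mu)}\,\phi_j(y),
  \end{equation}
  so $N_\mu$ is injective by unique continuation. The map $\Lambda$
  extends meromorphically to $\mathbb C$, and by Green's formula its
  residue at $\mu$ is $N_\mu N_\mu^*$. Hence
  $N'_\mu N_\mu'^*T=TN_\mu N_\mu^*$, and the same relation holds for the
  square roots. Write $N_\mu=(N_\mu N_\mu^*)^{1/2}Y_\mu$ with $Y_\mu$ an
  isometry onto the range of $N_\mu$, and put
  $U=\bigoplus_\mu Y_\mu'^*TY_\mu$. This is a contraction intertwining
  $H$ and $H'$, and on the eigenspaces $N'_\mu U=TN_\mu$ and
  $N_\mu U^*=TN'_\mu$. By~\eqref{eq:collar} and density,
  \begin{equation}
    \label{eq:U.collar}
    (Uu)|_\col=T(u|_\col),\qquad (U^*v)|_\col=T(v|_\col)
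  \end{equation}
  for all $u$ and $v$. By duality, $Uf=Tf$ and $U^*f=Tf$ for
  $f\in L_2(\col)$.

  For $r>0$, the functions $\cos(t\sqrt H)f$ with $|t|<r$ and
  $f\in L_2(\col)$ lie in $L_2(\{\rho<\delta+r\})$ by finite speed of
  propagation. They span a dense subspace of it, as one sees by applying
  the Holmgren--John theorem to $\cos(t\sqrt H)u$ for $u$ orthogonal to
  all of them. Thus $U$ maps $L_2(\{\rho<r\})$ into $L_2(\{\rho'<r\})$
  for every $r>0$, and $U^*$ does the converse. So
  $U\ind_{\{\rho<r\}}=\ind_{\{\rho'<r\}}U$, and $U\rho=\rho'U$.
\end{proof}

\subsubsection*{The visible region}
For $y\in F$ let $h(y)=\sup\{x\mid(0,x)\times\{y\}\subset\Omega\}$. This
function is lower semicontinuous, and $(h(y),y)\in\partial\Omega$. The
open set $W=\{(x,y)\mid y\in F,\ 0<x<h(y)\}$ is the part of $\Omega$
seen when looking straight in through the port. On $W$ we have $\rho=x$.

\begin{lemma}
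  \label{lem:visible}
  We have $\ind_{W'}Uu=T(\ind_Wu)$ for all $u\in L_2(\Omega)$, and
  $T\ind_{\{h>r\}}=\ind_{\{h'>r\}}T$ for almost all $r>0$.
\end{lemma}
\begin{proof}
  On $H_0^1(\Omega)$ consider the antisymmetric form
  \[
    \beta(u,v)=q(\rho u,v)-q(u,\rho v)
    =\int_\Omega(u\,\nabla\rho\cdot\nabla v-v\,\nabla\rho\cdot\nabla u).
  \]
  By Lemma~\ref{lem:U}, $U$ and $U^*$ map the form domains into each
  other and $\beta'(Uu,v)=\beta(u,U^*v)$.

  Let $r>\delta$, $a\in C_{\mathrm c}^\infty(0,\delta)$ and
  $b\in C_{\mathrm c}^\infty(\{h>r\})$. For $0\le s\le r-\delta$ the
  function $f_s=a(x-s)b(y)$ is supported in $W$, so that
  $\beta(f_s,u)=2\iprod{\partial_sf_s}u$ for all $u$. Consequently
  $v_s=Uf_s$ satisfies
  \begin{equation}
    \label{eq:transport}
    \beta'(v_s,v)=2\iprod{\partial_sv_s}v,\qquad v\in H_0^1(\Omega').
  \end{equation}
  The choice $v=v_s$ shows that $\|v_s\|=\|v_0\|=\|Tf_s\|$. The choice
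  $v\in C_{\mathrm c}^\infty(W')$ shows that
  $(\partial_s+\partial_x)v_s=0$ in $W'$. Since $s\mapsto v_s$ is smooth
  with values in the domain of every power of $H'$, we may integrate
  along characteristics. Using $v_0=Tf_0$ and~\eqref{eq:U.collar}, we
  get
  \[
    v_s(x,y)=a(x-s)\,(Tb)(y)\qquad\text{in }W'.
  \]
  But $v_s$ vanishes at the boundary point $(h'(y),y)$. Since $a$ and
  $s$ are arbitrary, $(Tb)(y)=0$ whenever $h'(y)<r$. Thus $Tf_s$
  vanishes outside $W'$ and equals $v_s$ on $W'$. The norms agree, so
  $Uf_s=Tf_s$.

  The functions $f_s$ and $L_2(\col)$ span a dense subspace of $L_2(W)$.
  Hence $U$ acts as $T$ on $L_2(W)$ and maps it into $L_2(W')$. By
  symmetry, $U^*$ acts as $T$ on $L_2(W')$ and maps it into $L_2(W)$.
  Therefore $T\ind_W=\ind_{W'}T$ on $L_2((0,\infty)\times F)$, which is
  the second claim. The first follows by duality.
\end{proof}

\subsubsection*{Periodicity of the signs}

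\begin{lemma}
  \label{lem:periodic}
  Suppose that $T\ind_E=\ind_{E'}T$ for sets $E,E'\subset F$ with
  $0<|E|<\pi$. Then $(t_j)$ extends to an even periodic sequence on
  $\Z$. If $\int_E\cos ny\,dy\ne0$, then $t_{j+n}=\pm t_j$ for all
  $j\in\Z$, with a sign independent of $j$.
\end{lemma}
\begin{proof}
  Let $a_n=\pi^{-1}\int_E\cos ny\,dy$, and define $b_n$ likewise with
  $E'$. The hypothesis reads
  \begin{equation}
    \label{eq:toeplitz}
    t_j(a_{j-l}-a_{j+l})=t_l(b_{j-l}-b_{j+l}),\qquad j,l\ge1 .
  \end{equation}
  The sequence $(a_n)$ tends to $0$ and is not eventually $0$, because
  $\ind_E$ is not a trigonometric polynomial. So it is not eventually
  periodic. Taking $j=1$ in~\eqref{eq:toeplitz}, we see that $(t_l)$ is
  not eventually $0$.

  Fix $n\in\Z$, put $j=l+n$ and let $l\to\infty$. Since $t$ takes
  finitely many values,
  \begin{equation}
    \label{eq:shift}
    t_{l+n}a_n=t_lb_n\qquad\text{for all large }l .
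  \end{equation}
  Choosing $l$ with $t_l\ne0$, and then with $t_{l+n}\ne0$, gives
  $b_n=\pm a_n$. In particular $(b_n)$ is not eventually periodic.
  Taking some $n\ge1$ with $a_n\ne0$, we find a periodic sequence
  $(\tau_j)_{j\in\Z}$ with $t_j=\tau_j$ for $j\ge j_0$. By periodicity,
  $\tau$ satisfies~\eqref{eq:shift} for all $l,n\in\Z$. Inserting this
  into~\eqref{eq:toeplitz} yields
  \[
    (\tau_l-t_l)\,b_{j-l}=(\tau_{-l}-t_l)\,b_{j+l},\qquad
    j\ge j_0,\ l\ge1 .
  \]
  For $l\ge j_0$ the left hand side vanishes, so $\tau_{-l}=\tau_l$, and
  $\tau$ is even. Then $(\tau_l-t_l)(b_{j-l}-b_{j+l})=0$ for all $l\ge1$
  and $j\ge j_0$, which forces $t_l=\tau_l$. The last claim
  is~\eqref{eq:shift} for $\tau$.
\end{proof}

\begin{lemma}
  \label{lem:flat}
  Either $\Omega=\Omega'$ is flat, or $(t_j)$ extends to an even
  periodic sequence on $\Z$.
\end{lemma}
\begin{proof}
  If $h$ or $h'$ is not almost everywhere constant, apply
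  Lemmas~\ref{lem:visible} and~\ref{lem:periodic}. Otherwise both are
  almost everywhere equal to the same constant $c$, because $T\ne0$.
  Semicontinuity gives $h\le c$. Every boundary point of a Lipschitz
  domain is a limit of exterior points, so $h(y)<c$ at one point would
  imply $h<c$ on an interval. Thus $h=h'=c$ everywhere and
  $W=W'=(0,c)\times F$.

  Suppose that, say, $\Omega\ne W$. Since $\Omega$ is connected, it
  contains a point of a horizontal side of $W$. Let $Hu=\mu u$ and
  $u_j(x)=\int_Fu(x,y)\phi_j(y)\,dy$. Testing the equation with products
  $\chi(x)\phi_j(y)$ gives, on $(0,c)$,
  \[
    (-\partial_x^2+j^2-\mu)u_j
    =\sqrt{2/\pi}\;j\,\bigl(u(\cdot,0)-(-1)^ju(\cdot,\pi)\bigr).
  \]
  The same holds for $v=Uu$, and $v_j=t_ju_j$ by
  Lemma~\ref{lem:visible}. Hence
  \[
    t_j\bigl(u(\cdot,0)-(-1)^ju(\cdot,\pi)\bigr)
    =v(\cdot,0)-(-1)^jv(\cdot,\pi).
  \]
  By density this extends to all $u\in H_0^1(\Omega)$. Choose $u$ with
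  non-zero trace on exactly one horizontal side. We conclude that $t_j$
  depends only on the parity of $j$.
\end{proof}

\subsubsection*{The hidden region}
A periodic multiplier is a finite combination of translations. This lets
us continue~\eqref{eq:U.collar} analytically into the rest of the
cavity.

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
  Part~(a) follows from Lemma~\ref{lem:flat}, and in~(b) we may assume
  that $t$ is even and periodic. The integers $n$ for which
  $t_{j+n}=\pm t_j$, with a sign independent of $j$, form a group $d\Z$
  with $d\ge1$. Let $t_{j+d}=\sigma t_j$. Replacing $\Omega'$ by its
  mirror image replaces $t_j$ by $(-1)^{j+1}t_j$, so for odd $d$ we may
  assume that $\sigma=1$. If $\sigma=-1$ and $d$ is even, then
  $t_{d/2}=-t_{-d/2}$, so $t_{d/2}=0$ and $d\ge4$. Put $g'_i=g_i$ if
  $\sigma=1$, and $g'_i=g_i\theta$ if $\sigma=-1$.

  The sequence $t$ is a combination of the sequences $e^{\mathrm ijs}$
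  with $e^{\mathrm ids}=\sigma$. Hence $T$ acts on odd $2\pi$-periodic
  functions as a combination of the translations by these $s$. So there
  is a real $d\times d$ matrix $(c_{ki})\ne0$ such that,
  by~\eqref{eq:U.collar} and the symmetry of $T$,
  \begin{equation}
    \label{eq:transplant}
    (Uu)\circ g'_k=\sum_ic_{ki}\,u\circ g_i,\qquad
    (U^*v)\circ g_i=\sum_kc_{ki}\,v\circ g'_k
  \end{equation}
  on $(0,\delta)\times(0,\pi/d)$.

  \emph{The matrix is indecomposable.} Let $I,I'\subset\{1,\dots,d\}$ be
  such that $c_{ki}\ne0$ implies $i\in I\Leftrightarrow k\in I'$. Then
  $T\ind_E=\ind_{E'}T$, where $E,E'$ are the corresponding unions of
  intervals of length $\pi/d$. If $I$ were non-empty and proper,
  Lemma~\ref{lem:periodic} would show that the cosine series of $\ind_E$
  has frequencies in $d\Z$ only. Then $\ind_E$ would be invariant under
  all $g_i$, which is absurd. The same applies to $I'$. Since
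  $(c_{ki})\ne0$, the sets $I,I'$ are both empty or both full.

  Let $\Sigma$ be the component of the open set
  $\{z\mid g_iz\in\Omega,\ g'_iz\in\Omega'\text{ for all }i\}$ which
  contains $(0,\delta)\times(0,\pi/d)$. Eigenfunctions are real
  analytic, so~\eqref{eq:transplant} holds on $\Sigma$ for
  eigenfunctions, and by density for all $u,v$. For test functions $u,v$
  it holds on $\overline\Sigma$ by continuity.

  Call $i$ \emph{free at $z$ for $\Omega$} if $g_iz\in\Omega$ and
  $g_iz\ne g_lz$ for all $l\ne i$. Define the same notion for $\Omega'$
  using the $g'_k$. We claim:
  \begin{equation}
    \label{eq:free}
    \parbox{0.8\textwidth}{if some index is free at
    $z\in\overline\Sigma$ for $\Omega$ or $\Omega'$, then all indices
    are free at $z$ for both, and $z\in\Sigma$.}
  \end{equation}
  Let $i$ be free for $\Omega$ and $c_{ki}\ne0$. Choose a test function
  $u$ supported in a small disc around $g_iz$, such that $u\circ g_i$
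  and its $y$-derivative equal $1$ at $z$. Then $v=Uu$ is smooth in
  $\Omega'$, and $v\circ g'_l=c_{li}\,u\circ g_i$ near $z$ in
  $\overline\Sigma$, for every $l$. In particular $v(g'_kz)\ne0$, so
  $g'_kz\in\Omega'$. Suppose that $g'_lz=g'_kz$ with $l\ne k$. Then
  $g'_l$ and $g'_k$ differ by the reflection in the horizontal line
  through $z$. Comparing values gives $c_{li}=c_{ki}$. Comparing
  $y$-derivatives, as limits from the open set $\Sigma$, gives
  $c_{li}=-c_{ki}$, a contradiction. So $k$ is free for $\Omega'$. The
  same argument applies to $U^*$, and by indecomposability all indices
  are free. Then $z$ lies in the open set of which $\Sigma$ is a
  component, so $z\in\Sigma$. This proves~\eqref{eq:free}.

  Next we show that the relatively closed set
  $\Omega\cap\bigcup_ig_i\overline\Sigma$ is open. Let $g_iz\in\Omega$
  with $z\in\overline\Sigma$. If $i$ is free at $z$, then $z\in\Sigma$
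  and $g_iz$ is an interior point. Otherwise $g_lz=g_iz$ for some
  $l\ne i$. The horizontal line through $z$ cuts a small disc around $z$
  into two open half discs, on which $i$ is free. By~\eqref{eq:free},
  $\Sigma$ is open and closed in each of them, so it contains one. The
  images of its closure under $g_i$ and $g_l$ cover a disc around
  $g_iz$, as required.

  Since $\Omega$ is connected,
  $\overline\Omega=\bigcup_ig_i\overline\Sigma$. In the same way
  $\overline{\Omega'}=\bigcup_ig'_i\overline\Sigma$. A Lipschitz domain
  is the interior of its closure, so $\Omega=\Omega'$ if $\sigma=1$.

  Let $\sigma=-1$. At a point $z\in\Sigma$ on the line $y=0$, the index
  $1$ would be free for $\Omega$, whereas $g_2z=g_3z$. This
  contradicts~\eqref{eq:free}. The line $y=\pi/d$ is excluded in the
  same way, using $\Omega'$. Hence $\Sigma\subset\R\times(0,\pi/d)$, and
  the cavities are twins.
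\end{proof}

\section{Determination of the network}
\label{sec:network}

In this section we prove Theorem~\ref{thm:main}. Let $e_0$ be the loose
edge and $\ell$ its length. By~\eqref{eq:nonres}, $M'_0$ has exactly one
edge of length $\ell$, which we also call $e_0$.

\subsubsection*{Separation of the edge}
We expand the Fredholm determinant,
\[
  D(\lambda,L)=\sum_I(-1)^{|I|}\det(SJ)_I\prod_{(p,j)\in I}z_{e(p),j}.
\]
Here $I$ runs over the finite sets of pairs of a port and a mode, and
$e(p)$ is the edge at $p$. The minors are bounded by $1$, so the series
converges absolutely. Collect the terms according to the sequence
$m=(m_j)$, where $m_j=\sum_{p:(p,j)\in I}\ell_{e(p)}$. This gives
\begin{equation}
  \label{eq:series}
  D(\lambda,L)=\sum_md_m(\lambda)\,
  \exp\Bigl(-L\sum_jm_j\kappa_j(\lambda)\Bigr).
\end{equation}
The functions $\kappa_j$ have different branch points and are therefore
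linearly independent. So, for all but countably many $\lambda<0$, the
exponents $\sum_jm_j\kappa_j(\lambda)$ are pairwise distinct. Only
finitely many of them lie below any given bound. If $d_m(\lambda)\ne
d'_m(\lambda)$ for some $m$, the term of this kind with the smallest
exponent would dominate $D-D'$ as $L\to\infty$, contrary to
Lemma~\ref{lem:trace}. Hence $d_m=d'_m$ for these $\lambda$, and by
continuity for all $\lambda<0$.

We have $m_j=n_j\ell+\sum_{e\ne e_0}n_{e,j}\ell_e$ with coefficients in
$\{0,1,2\}$. By~\eqref{eq:nonres}, $m_j$ determines $n_j$, by the same
rule for both guides. Let $w=(w_j)$ be a finitely supported sequence in
$[-1,1]$, and let $D_w$ be the determinant with $z_{e_0,j}$ replaced by
$w_jz_{e_0,j}$. This multiplies the $m$-th term of~\eqref{eq:series} by
$\prod_jw_j^{n_j}$. Therefore $D_w=D'_w$ for all $w$, $\lambda$ and $L$.

Now fix $L$. Let $X^\sharp$ be $X_L$ with the rectangle of $e_0$
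removed. It has two ports, and we denote its operators~\eqref{eq:S} by
$G^\sharp$ and $S^\sharp$. Write $B=B_0+B_1$, where $B_0$ belongs to
$e_0$ and $B_1$ to the other edges. Then
\[
  \det(1+GB)=\det(1+GB_1)\,\det\bigl(1+(\Lambda+K+B_1)^{-1}B_0\bigr).
\]
The compression of $(\Lambda+K+B_1)^{-1}$ to the ports of $e_0$ is
$G^\sharp$, since both solve the same boundary value problem on
$X^\sharp$. Using~\eqref{eq:det} for $V$ and for $X^\sharp$, we find
$D_w/D_0=\det(1-S^\sharp JZ_w)$ with $Z_w=\diag(w_jz_{e_0,j})$. Thus
\begin{equation}
  \label{eq:one.edge}
  \det(1-S^\sharp JZ_w)=\det(1-S'^\sharp JZ'_w).
\end{equation}

\subsubsection*{Finding the flat end}
If $X^\sharp$ consists of two cavities with scattering matrices $A$ and
$C$, then
\begin{equation}
  \label{eq:bridge}
  \det(1-S^\sharp JZ_w)=\det(1-AZ_wCZ_w).
\end{equation}
For the first guide this is the case, with $C=-e^{-2cK}$ diagonal. So
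both sides of~\eqref{eq:one.edge} are even in each $w_j$.

The coefficient of $w_1$ on the right hand side is a non-zero multiple
of the entry of $G'^\sharp$ between the first modes of the two ports.
Attach half-infinite strips to both ports, abstractly. The entry is then
the integral of the Dirichlet Green function of $-\Delta-\lambda$ on the
resulting flat surface against $\phi_1>0$ on each port. If $X'^\sharp$
were connected, it would be positive by the maximum principle. Hence
$X'^\sharp$ consists of two cavities, with scattering matrices $A'$ and
$C'$.

For $j>1$, the coefficient of $w_1w_j$ is now a non-zero multiple of
$A'_{1j}C'_{1j}$, so this product vanishes identically. Hence the
classes of the mode $1$ for the two cavities (Lemma~\ref{lem:classes})
have only the element $1$ in common. Apply Theorem~\ref{thm:rigid}(a) to
each cavity and itself, with $T$ the projection onto that class. If
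neither cavity were flat, both classes would be periodic sets containing
$1$, and they would share infinitely many elements. So one of the
cavities is flat.

\subsubsection*{The principal minors}
Both $X_L$ and $X'_L$ now consist of a cavity, $\Omega$ resp.\
$\Omega'$, and a rectangle with a flat end attached to its port. By
moving a piece of the longer rectangle into its cavity, we may assume
that both rectangles have the same length $s$. If $A,A'$ are the
scattering matrices of $\Omega,\Omega'$, then~\eqref{eq:one.edge}
becomes
\[
  \det\bigl(1+A\diag(w_j^2e^{-2s\kappa_j})\bigr)
  =\det\bigl(1+A'\diag(w_j^2e^{-2s\kappa_j})\bigr).
\]
So $\det A_I=\det A'_I$ for all finite $I$. The minors of order at most
three give
\[
  A_{jj}=A'_{jj},\qquad (A_{jl})^2=(A'_{jl})^2,\qquad
  A_{ij}A_{jl}A_{li}=A'_{ij}A'_{jl}A'_{li}.
\]
In particular the two cavities have the same classes. In a class with
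smallest element $i$, put $t_i=1$ and define $t_j=\pm1$ by
$A'_{ij}=t_jA_{ij}$. By analyticity these signs do not depend on
$\lambda$. The third relation gives $A'_{jl}=t_jt_lA_{jl}$, so
$A'=TAT$, and hence $\Lambda'T=T\Lambda$. No $t_j$ vanishes. By
Theorem~\ref{thm:rigid}(b), $\Omega'$ is $\Omega$ or its mirror image.
Therefore $X_L$ and $X'_L$ are congruent, and Theorem~\ref{thm:main} is
proved. \qed

\begin{proof}[Proof of Corollary~\ref{cor:small}]
  By Lemma~\ref{lem:trace} and~\eqref{eq:post}, the two guides have the
  same limit spectrum. Its smallest element gives the longest edge.
  Removing the eigenvalues of that edge and repeating, we see that all
  edge lengths agree. Now apply Theorem~\ref{thm:main}.
\end{proof}

\begin{remark}
  \label{rem:caps}
  Theorem~\ref{thm:main} remains true if, instead of being loose, $e_0$
  ends in \emph{both} guides in one and the same cavity, symmetric about
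  the axis of the edge. This covers the round ends of metric
  neighbourhoods of a graph.

  Indeed, let $C$ be the scattering matrix of that cavity. The
  coefficient of $\prod_{j\in I}w_j^2$ in~\eqref{eq:bridge} is a
  non-zero multiple of $\det A_I\det C_I$, so we only need
  $\det C_I\not\equiv0$. Let $m\in I$, $g=G^{(m)}$, and let $\Pi$
  project onto the modes in $I\setminus\{m\}$. The function
  $\det(1-2gK\Pi+\zeta g\Pi_m)=\alpha+\zeta\beta$ is affine in $\zeta$,
  with $\alpha,\beta$ meromorphic on $\mathcal D_m$. Up to sign and the
  factor $1+\kappa_mg_{mm}$, its values at $\zeta=-\kappa_m$ and
  $\zeta=\kappa_m$ are $\det C_I$ and $\det C_{I\setminus\{m\}}$. If the
  first vanishes identically, then $\alpha=\beta=0$, and so does the
  second. Induction leads to the contradiction $\det C_\emptyset=0$.
\end{remark}

\section{A single eigenvalue}
\label{sec:single}

In this section we prove Theorem~\ref{thm:single}. We can no longer
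choose $\lambda$ generically, since the scaled eigenvalue tends to the
threshold $1$. The following fact takes the place of that choice. Let
$\omega_j=\sqrt{j^2-1}$.

\begin{lemma}
  \label{lem:pell}
  The numbers $\alpha\cdot\omega=\sum_{j\ge2}\alpha_j\omega_j$, for
  finitely supported sequences with $\alpha_j\in\{0,1,2\}$, are pairwise
  distinct.
\end{lemma}
\begin{proof}
  Square roots of distinct square-free integers are rationally
  independent. So it suffices to consider those $j$ for which
  $j^2-1=Nn^2$ with a fixed square-free $N>1$. By the theory of Pell's
  equation, the corresponding numbers $j+\omega_j$ are the powers
  $e^{k\vartheta}$, $k\ge1$, of one number
  $e^\vartheta\ge2+\sqrt3>3$. Then $\omega_j=\sinh k\vartheta$, and
  $\sinh(k+1)\vartheta>3\sinh k\vartheta$. Each of these numbers
  therefore exceeds twice the sum of its predecessors, and the claim
  follows.
\end{proof}

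As before, $X_L$ and $X'_L$ consist of cavities $\Omega,\Omega'$ and a
rectangle $(-s,0]\times F$. Now the cavities are fixed, and
$s=\ell L+\text{const}$ is the same for both. By hypothesis there are
common eigenvalues $\mu_n$ at $s=s_n\to\infty$, with $|\mu_n-1|$ of
exact order $s_n^{-2}$. Put $g=G^{(1)}$ and $g'=G'^{(1)}$. For large $n$
the operators $\mathcal A_1(\mu_n)$ and $\mathcal A'_1(\mu_n)$ are
invertible, and since $g,g'$ are meromorphic at $1$,
\begin{equation}
  \label{eq:poly}
  \nu_n:=1+\|g(\mu_n)\|+\|g'(\mu_n)\|=s_n^{O(1)} .
\end{equation}

\subsubsection*{Elimination of the first mode}
Let $\psi$ be an eigenfunction for $\mu=\mu_n$, with trace $f$ on the
port. Put
\[
  p_0=\frac{\sinh\kappa_1s}{\kappa_1},\qquad q_0=\cosh\kappa_1s,\qquad
  y_j=\kappa_j(\coth\kappa_js-1)\quad(j\ge2).
\]
Let $\eta_1$ be the first coefficient of $\partial_x\psi(0,\cdot)$, and
let $\eta_j=y_jf_j$ for $j\ge2$. Solving the equation in the rectangle
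gives $p_0\eta_1=q_0f_1$ and $\mathcal A_1(\mu)\psi=-\Gamma^*\eta$.
Hence $f=-g\eta$ and $\eta\ne0$, and $\eta$ lies in the kernel of
\[
  \diag(p_0,1,1,\dots)+\diag(q_0,y_2,y_3,\dots)\,g .
\]
The determinant of this operator is $p_0P+q_0Q$, where
\[
  P=\sum_{I\not\ni1}\det g_I\,\prod_{j\in I}y_j,\qquad
  Q=\sum_{I\not\ni1}\det g_{I\cup\{1\}}\,\prod_{j\in I}y_j .
\]
The same holds for the second guide. Since $(p_0,q_0)\ne(0,0)$,
\begin{equation}
  \label{eq:cross}
  0=PQ'-P'Q=\sum_\alpha c_\alpha(\mu_n)\,y^\alpha .
\end{equation}
Here $\alpha$ is as in Lemma~\ref{lem:pell}, each $c_\alpha$ is
meromorphic on $\mathcal D_1$, and
$|c_\alpha(\mu_n)|\le(2\nu_n)^{|\alpha|+1}$.

We claim that all $c_\alpha$ vanish identically. Otherwise choose
$\alpha$ with $c_\alpha\not\equiv0$ and $r_0=\alpha\cdot\omega$ minimal.
By Lemma~\ref{lem:pell} and discreteness, all other non-zero terms have
$\alpha\cdot\omega\ge r_1$ for some $r_1>r_0$. Uniformly in $j\ge2$,
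both $y_j$ and $2\nu_ny_j$ are of the form
$\exp(-2s_n\omega_j(1+o(1)))$, by~\eqref{eq:poly}. The chosen
coefficient is bounded above and below by powers of $s_n$, so its term
has modulus $\exp(-2s_nr_0+o(s_n))$. Since
$\sum_\alpha e^{-\alpha\cdot\omega}<\infty$, the sum of the other terms
is at most $\exp(-2s_nr_1+o(s_n))$. This contradicts~\eqref{eq:cross}.

\subsubsection*{Recovery of the cavity}
It follows that $Q/P=Q'/P'$ as formal power series in the $y_j$, for all
$\lambda<0$. By the Schur complement formula,
\[
  \frac QP=g_{11}-\sum_{j\ge2}g_{1j}^2\,y_j
  +\sum_{j,l\ge2}g_{1j}g_{jl}g_{l1}\,y_jy_l-\dots
\]
By~\eqref{eq:rank.one}, $g_{1j}\not\equiv0$ if and only if $j\sim1$. The
linear terms show that the class of $1$ is the same for both cavities,
and that $g'_{1j}=t_jg_{1j}$ on it, with constant signs $t_j$ and
$t_1=1$. The quadratic terms give $g'_{jl}=t_jt_lg_{jl}$ for
$j,l\sim1$. Put $t_j=0$ for all other $j$. By Lemma~\ref{lem:classes},
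$g$ and $g'$ do not couple this class to its complement. Hence
$g'T=Tg$, and so $\Lambda'T=T\Lambda$. The first assertion of
Theorem~\ref{thm:single} now follows from Theorem~\ref{thm:rigid}(b).

For small vertex neighbourhoods,~\eqref{eq:post} gives
$\lambda_1(\eps)-\eps^{-2}\to\pi^2/\ell^2$, so the first assertion
applies to the lowest eigenvalue. The converse follows from
Lemma~\ref{lem:twins} below, because $\eps^2\lambda_1(\eps)\to1$. \qed

\section{Examples}
\label{sec:examples}

We show that the exceptions in both theorems are necessary.

\subsubsection*{Twins}

\begin{lemma}
  \label{lem:twins}
  If $X_L$ and $X'_L$ are twins, their eigenvalues below $4$ agree,
  including multiplicities.
\end{lemma}
\begin{proof}
  Reflect $X_L$ in the line $y=0$ and take the interior of the closure
  of the union in the cylinder $\R\times(\R/2\pi\Z)$. The resulting set
  is invariant under translation by $2\pi/d$ in $y$, and the set
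  obtained from $X'_L$ is its translate by $\pi/d$. The Dirichlet
  problem on $X_L$ is the odd part of the Dirichlet problem on this set.

  Decompose the latter according to the class $r\in\Z/d\Z$ of the
  frequency in $y$. The reflection exchanges $r$ and $-r$. So the odd
  part is equivalent to the sum of the classes $0<r<d/2$ and of the odd
  parts of the classes $0$ and $d/2$. The former are unchanged by the
  translation. The latter contain only frequencies of modulus at least
  $2$, so their spectrum lies in $[4,\infty)$.
\end{proof}

For example, let $d=4$ and $\Sigma=\{0<y<\pi/4,\ 0<x<1+y\}$
in~\eqref{eq:twins}. The two guides end in zigzags shaped like the
letters W and M. Both cavities are bounded subsets of the strip, hence
small. One zigzag meets the walls at the angle $3\pi/4$ and the other at
the angle $\pi/4$, so the guides are not congruent. Nevertheless
$\lambda_k(\eps)=\lambda'_k(\eps)$ for every $k$, once $\eps$ is small
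enough depending on $k$. By Theorem~\ref{thm:main}, their full spectra
differ for all but finitely many $\eps$.

\subsubsection*{An example with resonant lengths}
Take an equilateral triangle with sides labelled by $i\in\Z/3\Z$.
Reflect it in its side $i$, and reflect the new triangle in its side
$i+1$, for each $i$. This gives a polygon $\mathcal P$ made of seven
triangles. Using $i-1$ in place of $i+1$ gives a polygon $\mathcal P'$.
These are the propellers of~\cite{BCDS94}. It is shown there that a
constant invertible $7\times7$ matrix, applied to the restrictions of a
function to the triangles, transplants the Dirichlet problem on
$\mathcal P$ to that on $\mathcal P'$. The matrix intertwines the signed
permutations describing the two gluings. Its orthogonal polar factor
does so too, and hence maps $H^1_0(\mathcal P)$ onto
$H^1_0(\mathcal P')$, preserving the norm and the quadratic form.

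Choose a point in the triangle whose distances $b_1,b_2,b_3$ to the
sides are distinct. Join it to the three sides by perpendicular strips
of width $\pi\eps$, meeting in any vertex neighbourhood, which may have
smooth walls. The seven copies of this tripod form branched wave guides
$M_\eps\subset\mathcal P$ and $M'_\eps\subset\mathcal P'$. The
transplantation preserves the property of vanishing outside the tripods.
So $M_\eps$ and $M'_\eps$ are isospectral for all small $\eps$. (For
metric graphs, a similar use of transplantation appears
in~\cite{GS01}.)

For each $i$, both graphs have two inner edges of length $2b_i$ and
three loose edges of length $b_i$. Each graph has exactly one vertex
without a loose edge. The edge of length $2b_i$ leaving this vertex is
followed by an inner edge of length $2b_{i+1}$ in $M_0$, and of length
$2b_{i-1}$ in $M'_0$. So the graphs are not isometric, and the guides
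are not congruent for small $\eps$. All hypotheses of
Theorem~\ref{thm:main} hold except~\eqref{eq:nonres}.

\end{document}
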